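\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tor}{\mathcal T_0^2}
\newcommand{\pog}{\langle G,m\rangle}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the Laman theorem for frameworks on a fixed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ross characterized the $\ZZ^2$-labelled graphs that are generically minimally rigid on the two-dimensional fixed torus. We prove her theorem in about a page of linear algebra, with no induction on graphs and no appeal to a combinatorial theorem. The proof rests on one observation: at a generic realization, multiplying a stress edge by edge by the angular velocities of an infinitesimal motion gives another stress. All the bars of a circuit must therefore turn at the same rate, and the characterization follows by counting dimensions. We also include a brief proof of the accompanying Henneberg theorem.
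\end{abstract}

\section{Introduction}

Periodic bar-joint frameworks serve as models for crystalline materials, and one would like to read their rigidity from a finite piece of combinatorial data. In the plane, when the lattice of periods is held fixed, the data is a finite graph on a torus. Each edge carries a \emph{gain} in $\ZZ^2$ that records how it winds around the torus.

Ross \cite{Ross} determined which of these graphs are minimally rigid for generic positions of the vertices. The graph must have $2|V|-2$ edges, no subgraph may exceed the corresponding count, and every subgraph on two or more vertices that attains the count must contain a cycle with non-zero net gain. This is the fixed torus counterpart of the theorem of Pollaczek-Geiringer and Laman \cite{PG,Laman}. Ross also showed that these graphs are the ones generated from a single vertex by two Henneberg moves.

The difficult half of the characterization says that the counts force independence. We prove it by examining a minimal dependent set of bars, or \emph{circuit}. A circuit has a stress $\omega$ that is unique up to scale and is non-zero on every bar. Under an infinitesimal motion each bar $e$ turns with some angular velocity $t_e$. Because the rank of the rigidity matrix cannot rise when a generic realization is perturbed, $(\omega_et_e)$ turns out to be a stress too. Uniqueness makes all the $t_e$ equal. Hence the circuit can only translate, or possibly rotate as a whole when its cycles all have net gain zero. In either case it has one edge more than the counts allow.

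\subsection{Results in context}

Frameworks on a fixed torus were studied by Whiteley \cite{WhUnion}, and their basic theory is developed in \cite{Ross1}. The proof in \cite{Ross} is inductive. Its main task is to show that a vertex of valence three can be removed without violating the counts, which requires a case analysis of overlapping tight subgraphs and the gains on their cycles. Malestein and Theran \cite{MT} obtained the theorem independently from their characterization for a variable lattice, proved using direction networks. Bernstein \cite{Bernstein} generalized it to groups of translations and rotations by means of tropical geometry.

Another route begins with Lov\'asz and Yemini \cite{LY}, who related plane rigidity to Dilworth truncation. Tanigawa \cite{Tanigawa} carried this method over to gain graphs. Antolini, Dewar and Tanigawa \cite{ADT} used it for a short proof of the theorem on Hadamard products of linear spaces that underlies \cite{Bernstein}; there the work is done by Lov\'asz's theorem on generic hyperplane sections of a family of subspaces. Even for finite frameworks, the short proofs have a combinatorial input. Of the two in the survey \cite{CJJT}, one combines Henneberg induction with the fact that the sparse edge sets form a matroid, and the other relies on Nash-Williams' tree decomposition theorem. Our proof needs none of these results, and it constructs no special realization.

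Some of its ingredients are familiar. Lemma~\ref{lem:rank} is a standard fact about spaces of matrices of bounded rank, going back at least to Flanders \cite{Flanders}. For rigidity matrices it is an infinitesimal form of Connelly's result that a stress of a generic framework is a stress of every framework with the same edge lengths \cite{Connelly}. Turning velocities through a right angle is the classical device behind parallel redrawings \cite{WhMatroids}. That generic circuits in the plane are rigid is well known as a consequence of Laman's theorem. Our contribution is the direct proof of this fact, and of its periodic version, in Proposition~\ref{prop:key}. We have not found that argument in the literature.

\subsection{Outline of paper}

Section~\ref{sec:background} sets up the definitions. Section~\ref{sec:circuits} determines the motions of a circuit, and Section~\ref{sec:laman} deduces the periodic Laman theorem. The proof of that theorem is complete at this point. Section~\ref{sec:henneberg} treats the periodic Henneberg theorem, and Section~\ref{sec:further} discusses the scope of the method.

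\section{Background}\label{sec:background}

\subsection{Periodic orbit graphs}

A \emph{periodic orbit graph} $\pog$ consists of a finite multigraph $G=(V,E)$, with $V\neq\emptyset$ and loops allowed, and a gain $m_e\in\ZZ^2$ for each directed edge. We write $e=\{i,j;m_e\}$ for an edge directed from $i$ to $j$; the same edge read backwards is $\{j,i;-m_e\}$. For $F\subseteq E$, let $V(F)$ be the set of ends of edges in $F$. The graph is \emph{$(2,2)$-tight} if $|E|=2|V|-2$ and $|F|\le 2|V(F)|-2$ for all non-empty $F\subseteq E$.

The \emph{net gain} of a cycle is the sum of its gains in the direction of travel. A set $F$ is \emph{balanced} if all its cycles have net gain zero. In that case, summing gains along a spanning forest gives $z:V(F)\to\ZZ^2$ with
\begin{equation}\label{eq:potential}
m_e=z_j-z_i\qquad\text{for all } e=\{i,j;m_e\}\in F.
\end{equation}

\subsection{Rigidity on the fixed torus}

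Fix an invertible real $2\times2$ matrix $L_0$. Points of the plane are row vectors, and the \emph{fixed torus} is $\Tor=\RR^2/\ZZ^2L_0$. A \emph{realization} is a map $p:V\to\RR^2$, giving a representative of each point on the torus. For an edge $e=\{i,j;m_e\}$ and a map $u:V\to\RR^2$, put
\[
d_e=d_e(p)=p_i-p_j-m_eL_0,\qquad \delta_eu=u_i-u_j .
\]
For $F\subseteq E$, the \emph{rigidity matrix} $R_F(p)$ is the $|F|\times2|V(F)|$ matrix of the linear map
\[
u\longmapsto(d_e\cdot\delta_eu)_{e\in F}.
\]
Its kernel consists of the \emph{(infinitesimal) motions} of $F$. A \emph{stress} of $F$ is a linear dependence among its rows, that is, a vector $\omega\in\RR^F$ such that
\begin{equation}\label{eq:stress}
\sum_{e\in F}\omega_e\,d_e\cdot\delta_eq=0\qquad\text{for all } q:V(F)\to\RR^2 .
\end{equation}
The set $F$ is \emph{independent} if its only stress is zero.

The constant maps $u$ are called \emph{translations}. They form a two-dimensional space of motions. The framework $(\pog,p)$ is \emph{infinitesimally rigid} if every $u:V\to\RR^2$ with $d_e\cdot\delta_eu=0$ for all $e\in E$ is a translation. Equivalently, $\rank R_E(p)=2|V|-2$. It is \emph{minimally rigid} if in addition $E$ is independent. Thus any two of rigidity, independence and the equation $|E|=2|V|-2$ imply the third.

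\subsection{Generic realizations}

Call $p$ \emph{generic} if, for every finite set $F$ of labelled edges on $V$, the matrix $R_F(p)$ has the largest rank that it attains at any realization. It is enough to avoid the zeros of countably many non-zero minors, as the generic realizations of \cite{Ross} do, so generic realizations are dense. Independence or rigidity at one realization implies the same at all generic ones, and we then say that $\pog$ has the property \emph{generically}. The row of a loop is zero. For any other edge, $d_e\neq0$ when $p$ is generic.

\section{Circuits on $\Tor$}\label{sec:circuits}

Throughout this section $p$ is generic. A \emph{circuit} is a minimal dependent set of edges. By minimality, a non-zero stress of a circuit is non-zero on every edge, and so is unique up to scale. A circuit is connected, since the rows from different components use disjoint sets of columns. A circuit containing a loop consists of that loop alone.

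\begin{lem}\label{lem:rank}
Let $A$ and $B$ be real matrices with $\rank(A+sB)\le\rank A$ for all $s\in\RR$. If $\omega A=0$ and $Au=0$, then $\omega Bu=0$.
\end{lem}

\begin{proof}
Let $Ax_1,\dots,Ax_r$ be a basis of the image of $A$. If $\omega Bu\neq0$, then $Bu$ lies outside this image, so $Ax_1,\dots,Ax_r,Bu$ are linearly independent. For small $s\neq0$ the vectors
\[
(A+sB)x_1,\ \dots,\ (A+sB)x_r,\ Bu=(A+sB)(u/s)
\]
remain independent. Then $\rank(A+sB)>r$, a contradiction.
\end{proof}

Write $(a,b)^\perp=(-b,a)$, and note that $x^\perp\cdot y^\perp=x\cdot y$.

\begin{prop}\label{prop:key}
Let $C$ be a circuit that is not a loop, and let $u$ be a motion of $C$. Then there is a single number $t$ such that $\delta_eu=t\,d_e^\perp$ for all $e\in C$.
\end{prop}

\begin{proof}
Each $\delta_eu$ is orthogonal to the non-zero vector $d_e$, so $\delta_eu=t_ed_e^\perp$ for some $t_e\in\RR$. Let $\omega$ be a non-zero stress of $C$, and take any $q:V(C)\to\RR^2$. Moving each point $p_i$ to $p_i+sq_i^\perp$ changes $d_e$ to $d_e+s(\delta_eq)^\perp$. It therefore changes $A=R_C(p)$ to $A+sB$, where
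\[
(Bu)_e=(\delta_eq)^\perp\cdot\delta_eu=t_e\,d_e\cdot\delta_eq .
\]
As $p$ is generic, the rank does not increase, and Lemma~\ref{lem:rank} gives
\[
0=\omega Bu=\sum_{e\in C}\omega_et_e\,d_e\cdot\delta_eq .
\]
This holds for every $q$, so $(\omega_et_e)_{e\in C}$ is a stress by \eqref{eq:stress}. Hence it equals $t\omega$ for some $t$. No $\omega_e$ is zero, and so $t_e=t$ for all $e\in C$.
\end{proof}

\begin{cor}\label{cor:count}
If $C$ is a circuit, then either $|C|=2|V(C)|-1$, or $C$ is balanced and $|C|=2|V(C)|-2$.
\end{cor}

\begin{proof}
A loop satisfies the first alternative, so assume that $C$ is not a loop. Let $M$ be its space of motions. Since $R_C(p)$ has rank $|C|-1$,
\[
|C|=2|V(C)|+1-\dim M .
\]
Proposition~\ref{prop:key} defines a linear functional $u\mapsto t$ on $M$. As $C$ is connected, its kernel consists of the translations. If the functional is zero, then $\dim M=2$ and the first alternative holds. Otherwise $\dim M=3$, and some motion has $\delta_eu=d_e^\perp$ for all $e\in C$. Add these equations around a cycle of $C$ with net gain $g$. The terms in $u$ and $p$ cancel, leaving $0=-(gL_0)^\perp$. So $g=0$, and the second alternative holds.
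\end{proof}

\section{Gains and generic rigidity}\label{sec:laman}

\subsection{The counting conditions}

Following \cite{Ross}, we call $\pog$ \emph{constructive} if $G$ is $(2,2)$-tight and every subgraph $(V',E')$ with $|E'|=2|V'|-2>0$ contains a cycle of non-zero net gain. Equivalently, $|E|=2|V|-2$ and every non-empty $F\subseteq E$ satisfies
\begin{equation}\label{eq:sparse}
|F|\le
\begin{cases}
2|V(F)|-3&\text{if $F$ is balanced,}\\
2|V(F)|-2&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:necessary}
If a non-empty set $F$ is independent at some realization $p$, then it satisfies \eqref{eq:sparse}.
\end{prop}

\begin{proof}
We have $|F|=2|V(F)|-\dim\ker R_F(p)$, and the kernel contains the translations. If $F$ is balanced, take $z$ as in \eqref{eq:potential} and put $u_i=(p_i+z_iL_0)^\perp$. Then $\delta_eu=d_e^\perp$ for each $e\in F$, so $u$ is a motion. It is not a translation, because independence implies $d_e\neq0$. In this case the kernel has dimension at least three.
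\end{proof}

\subsection{The periodic Laman theorem}

\begin{thm}[Ross \cite{Ross}]\label{thm:laman}
The edge set of a periodic orbit graph $\pog$ is generically independent on $\Tor$ if and only if all its non-empty subsets satisfy \eqref{eq:sparse}. In particular, $\pog$ is generically minimally rigid on $\Tor$ if and only if it is constructive.
\end{thm}

\begin{proof}
If $E$ is independent, then so are its subsets, and Proposition~\ref{prop:necessary} applies. If $E$ is dependent at a generic realization, then it contains a circuit, which violates \eqref{eq:sparse} by Corollary~\ref{cor:count}. The second statement follows because minimal rigidity amounts to independence together with $|E|=2|V|-2$.
\end{proof}

\section{Building minimally rigid graphs}\label{sec:henneberg}

We now prove the other main result of \cite{Ross}. The arguments in this section are the classical ones for finite frameworks \cite{TW,WhMatroids}, which Ross adapted to the torus. We phrase them in terms of motions so that parallel edges need no separate treatment.

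\subsection{The two moves}

Each move adds a vertex $v_0$ and edges $e_k=\{v_0,v_k;a_k\}$ to old vertices $v_k$, where the pairs $(v_k,a_k)$ are distinct. Put $f_{kl}=\{v_k,v_l;a_l-a_k\}$.
\begin{itemize}
\item A \emph{vertex addition} adds $e_1$ and $e_2$.
\item An \emph{edge split} adds $e_1,e_2,e_3$ and deletes an existing edge $f_{12}$ with $v_1\neq v_2$.
\end{itemize}
In \cite{Ross} edge splits are normalized so that $v_3\neq v_1$ and $a_1=0$, and graphs are constructed up to \emph{switching} ($T$-gain equivalence). Switching at a vertex adds a common vector to the gains of all edges leaving it. It preserves net gains on cycles, and it carries moves to moves. Any edge split takes the normalized form after exchanging the indices $1,2$ if necessary and switching at $v_0$, so the two conventions give the same theorem.

Given a realization $p$ and velocities $u$, write $x_k=p_{v_k}+a_kL_0$ and $w_k=u_{v_k}$ for $k\ge1$, and let $p_0,u_0$ be the values at $v_0$. The edges $e_k$ and $f_{kl}$ impose the conditions
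\[
(p_0-x_k)\cdot(u_0-w_k)=0\qquad\text{and}\qquad(x_k-x_l)\cdot(w_k-w_l)=0 .
\]
The points $x_k$ are distinct for a non-empty open set of realizations. If there are three of them and the $v_k$ are not all equal, then some vertex occurs only once and can be moved separately, so we may also require that they are not collinear. In both proofs below we choose a generic $p$ with these properties.

\begin{prop}\label{prop:forward}
Both moves preserve generic minimal rigidity.
\end{prop}

\begin{proof}
The moves preserve the equation $|E|=2|V|-2$, so it suffices to find one infinitesimally rigid realization of the new graph. Realize the old graph as above. For a vertex addition, put $p_0$ off the line through $x_1$ and $x_2$. For an edge split, put $p_0$ midway between $x_1$ and $x_2$; the conditions from $e_1$ and $e_2$ then imply the condition from $f_{12}$.

In both cases a motion $u$ of the new framework restricts to a motion of the old one. After subtracting a translation, $u$ vanishes on the old vertices. Then $u_0$ is orthogonal to the vectors $p_0-x_k$, which span the plane, so $u_0=0$.
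\end{proof}

\begin{prop}\label{prop:backward}
Every generically minimally rigid $\pog$ with $|V|\ge2$ arises by one move from a generically minimally rigid graph.
\end{prop}

\begin{proof}
There are no loops and $|E|<2|V|$, so some vertex $v_0$ has valence at most three. Write its edges as $e_k=\{v_0,v_k;a_k\}$. Independence makes the pairs $(v_k,a_k)$ distinct. The graph $H=G-v_0$ is independent and so has at most $2|V(H)|-2$ edges. Hence $v_0$ has valence two or three. In the first case $H$ is minimally rigid, and $G$ arises from it by a vertex addition.

In the second case, \eqref{eq:sparse} shows that $v_1,v_2,v_3$ are not all equal, so we may take $x_1,x_2,x_3$ non-collinear. Since $H$ has only $2|V(H)|-3$ edges, it has a motion $u:V(H)\to\RR^2$ that is not a translation.

Suppose that $(x_k-x_l)\cdot(w_k-w_l)=0$ for all $k,l$. Choose an infinitesimal isometry $\phi(x)=b+tx^\perp$ with $\phi(x_1)=w_1$ and $\phi(x_2)=w_2$. Then $w_3-\phi(x_3)$ is orthogonal to $x_3-x_1$ and $x_3-x_2$, so it is zero. Setting $u_0=\phi(p_0)$ now extends $u$ to a motion of $G$, contrary to rigidity.

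Thus $u$ violates the condition from some $f_{kl}$. In particular $w_k\neq w_l$, so $v_k\neq v_l$. The row of $f_{kl}$ is not in the span of the rows of $H$, because they all annihilate $u$. So $H+f_{kl}$ is independent with $2|V(H)|-2$ edges, and hence minimally rigid. The graph $G$ arises from it by an edge split.
\end{proof}

\subsection{The periodic Henneberg theorem}

\begin{thm}[Ross \cite{Ross}]
The generically minimally rigid graphs on $\Tor$ are exactly those obtained from a single vertex by repeated vertex additions and edge splits.
\end{thm}

\begin{proof}
A graph with one vertex is minimally rigid precisely when it has no edges. Apply Propositions~\ref{prop:forward} and~\ref{prop:backward} and induction on $|V|$.
\end{proof}

\section{Related results and further questions}\label{sec:further}

\subsection{Finite frameworks}

When all gains are zero, $R_E(p)$ is the usual rigidity matrix and every edge set is balanced. The first statement of Theorem~\ref{thm:laman} is then the theorem of Pollaczek-Geiringer and Laman, which we have not assumed at any point.

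\subsection{The variable torus}

The argument also yields the count of Malestein and Theran \cite{MT}. Let the lattice matrix vary, so that a realization is a pair $P=(p,L)$, and exclude loops of gain zero. The bar vector $D_e(P)=p_i-p_j-m_eL$ is linear in $P$, and the row of $e$ is the functional $U\mapsto D_e(P)\cdot D_e(U)$. Applying $\perp$ to all the points and to both rows of $L$ gives a pair $P^\perp$ with $D_e(P^\perp)=D_e(P)^\perp$. The proof of Proposition~\ref{prop:key} therefore applies with $D_e$ in the roles of both $d_e$ and $\delta_e$.

Let $F\neq\emptyset$ have $c$ components, and let the net gains of its cycles generate a group of rank $k$. Put $\rho(F)=|V(F)|-c+k$. The map $D_F=(D_e)_{e\in F}$ has rank $2\rho(F)$: a pair $(u,\Lambda)$ in its kernel is specified by a matrix $\Lambda$ annihilating these net gains and by one vector for each component. At a generic $P$, the rigidity matrix of $F$ is $D_F$ followed by a map that kills the non-zero vector $D_F(P^\perp)$. So its rank is at most $2\rho(F)-1$. For a circuit, Proposition~\ref{prop:key} says that nothing in the image of $D_F$ is killed except the multiples of this vector, and so $|F|=2\rho(F)$. Hence $E$ is generically independent if and only if $|F|\le2\rho(F)-1$ for all non-empty $F\subseteq E$.

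\subsection{Higher dimensions and reflections}

Proposition~\ref{prop:key} uses two features of the plane: a bar has a single angular velocity, and the allowed perturbations are closed under a quarter turn. The first fails in three dimensions, where the double banana is a flexible circuit. The second fails for plane frameworks with forced mirror symmetry. Lemma~\ref{lem:rank} holds in both settings, and it would be interesting to know how much it says there about the motions of a circuit.

\end{document}
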